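\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\Gacc}{\Gamma_{\rm acc}}
\newcommand{\Gin}{\Gamma_{\rm in}}

\begin{document}

\title{Exact Decay Rates and Stable States of an Accelerated Fermionic Cavity Coupled to a Massive Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the $(1+1)$-dimensional model of a massless Dirac field that is confined to a cavity of length $l$ and acceleration $a$ and is coupled to an external Dirac field of mass $M$. The decay rate, previously estimated in separate limits, is obtained in closed form for all $a$, $l$, $M$, cavity modes and reflecting boundary conditions. For a light external field we find $\Gacc/\Gin\to2\cos^2\Theta\,F_gF_T$, where $F_T$ is the Fermi--Dirac factor, the phase $\Theta$ is linear in $\ln M$, and the geometric factor $F_g$ differs from the reported $al/\ln(1+al)$. For a heavy field the rate is exponentially small when the cavity frequency lies below $M$, and we determine the sharp exponent. Above this threshold there is no exponential suppression, however large $M/a$ is. Beyond first order, we derive an exact resonance condition and prove a weak-coupling decay law that is uniform in time. We also prove that at every coupling strength there are infinitely many masses, and infinitely many accelerations, at which the system has an exactly stable state and does not thermalize with the Unruh bath. In $3+1$ dimensions we obtain the rate for parallel walls and establish the exponential suppression for cavities of any shape.
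\end{abstract}

\section{Introduction}

To a uniformly accelerated system, the Minkowski vacuum is a heat bath at temperature $a/2\pi$ \cite{Unruh,CHM}. The lifetime of an unstable state may therefore depend on its acceleration. A cavity is a convenient setting for this question, since it localizes the unstable state while keeping the description fully field-theoretic.

Lorek, Louko and Dragan \cite{LLD} considered a confined scalar field that decays into a massive external scalar. They expressed the first-order rate as an integral of a Bessel function, observed that it oscillates rapidly as $a\to0$, and recovered the inertial rate by averaging. The role of the second Rindler wedge in that calculation has since been debated \cite{Comment,Reply}. The scarcity of massive Unruh particles in a finite volume was analyzed in \cite{Kialka}.

The closest work to ours is that of Toussaint \cite{T}, who introduced the fermionic model and estimated its first-order rate in several limits. He reported an enhancement by $al/\ln(1+al)$ for light fields and a suppression by $e^{-2M/a}$ for heavy fields at all cavity sizes. He also conjectured that a thermal factorization and an exponential suppression persist in $3+1$ dimensions.

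Here we replace these estimates by an exact solution, with four main results.
\begin{enumerate}
\item The mode overlap is a total derivative. This gives the first-order rate \eqref{eq:rate} for all parameter values.
\item The limits of this formula correct both conclusions of \cite{T}. The light-field ratio has a different geometric factor and an oscillation of full contrast. Heavy-field suppression ends at the threshold where the cavity frequency equals $M$.
\item The zeros of the rate survive to all orders in the coupling. They become normalizable stationary states embedded in the continuum, and such states exist at every coupling strength. At weak coupling we also control the full time evolution.
\item At first order, the conjectured factorization and suppression hold in $3+1$ dimensions for any cavity shape, provided that the mode lies below threshold in the case of the suppression.
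\end{enumerate}

Some of our tools have well-known precedents. Writing a transition amplitude as a current through a surface goes back to Bardeen's theory of tunneling \cite{Bardeen}. Our estimate of the survival amplitude follows Hunziker's approach to resonances \cite{Hunziker}. The stable states are analogous to those of an emitter in front of a mirror \cite{DZ,TCK}, although here the external field meets no mirror and is turned back by the acceleration alone.

Section~\ref{sec:model} defines the model and computes the inertial rate. Section~\ref{sec:rindler} gives the Rindler modes, and Sec.~\ref{sec:rate} derives the accelerated rate. Section~\ref{sec:limits} examines its limits. Section~\ref{sec:finite} treats finite coupling and Sec.~\ref{sec:3d} treats $3+1$ dimensions. Section~\ref{sec:conclusion} concludes. The appendices contain the Bessel asymptotics and the proofs for Sec.~\ref{sec:finite}.

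We set $\hbar=c=k_B=1$. An asterisk denotes complex conjugation and a bar denotes the Dirac adjoint.

\section{Model: Two Dirac Fields Mixed Inside a Cavity}\label{sec:model}

\subsection{Fields and boundary conditions}

Let $r\in[0,l]$ be the proper distance from the left wall. The massless field $\chi$ lives on this interval. The field $\psi$, of mass $M>0$, does not feel the walls. Inside the cavity the two interact through the Lorentz scalar
\begin{equation}\label{eq:Lint}
\mathcal L_{\rm int}=-g(\bar\chi\psi+\bar\psi\chi).
\end{equation}
For a cavity at rest this gives the interaction Hamiltonian of \cite{T}. We use the Dirac matrices $\alpha=\sigma_3$ and $\beta=\sigma_1$, and write spinors as $\chi=(\chi_+,\chi_-)$.

The boundary conditions under which no current crosses either wall are \cite{Friis}
\begin{equation}\label{eq:bc}
\chi_-=e^{i\theta}\chi_+\quad(r=0),\qquad
\chi_-=e^{i(\theta-2\pi s)}\chi_+\quad(r=l).
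\end{equation}
We take $\theta\in[0,2\pi)$ and $s\in(0,1)$, which excludes a zero mode. The MIT bag \cite{MIT} has $s=1/2$ and $\theta=\pi/2$. The modes of the cavity at rest are
\begin{equation}
\chi_n=\frac{(v,v^*)}{\sqrt{2l}},\qquad v=e^{i(\omega_nr-\theta/2)},\qquad \omega_n=\frac{(n+s)\pi}{l},\quad n\in\mathbb Z .
\end{equation}
We follow one particle placed in a mode $n\ge0$. Reference \cite{T} takes $n=1$.

\subsection{Inertial decay rate}

Put $\omega=\omega_n$. At first order, decay requires $\omega>M$. The final states have momenta $\pm k$, where $k=\sqrt{\omega^2-M^2}$, and
\[
\psi_k=\frac{e^{ikr}}{\sqrt{4\pi\omega}}\big(\sqrt{\omega+k},\sqrt{\omega-k}\big).
\]
The Dirac equations $\alpha\partial_r\chi_n=i\omega\chi_n$ and $\alpha\partial_r\psi_k=i(\omega-M\beta)\psi_k$ imply
\[
\partial_r(\psi_k^\dagger\alpha\chi_n)=iM\bar\psi_k\chi_n .
\]
Hence $|\int_0^l\bar\psi_k\chi_n\,dr|^2=|b|^2/(8\pi\omega lM^2)$, where
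\begin{align}
b&=\Big[e^{-ikr}\big(\sqrt{\omega+k}\,v-\sqrt{\omega-k}\,v^*\big)\Big]_{r=0}^{r=l},\label{eq:b}\\
|b|^2&=4\big[(\omega+k)S_-^2+(\omega-k)S_+^2+2MS_+S_-\cos(\theta-\omega l)\big],
\end{align}
and $S_\pm=\sin[(\omega\pm k)l/2]$. The last expression is even in $k$. With the density of states $\omega/k$ for each direction, the golden rule gives
\begin{equation}\label{eq:Gin}
\Gin=\frac{g^2|b|^2}{2M^2kl}=g^2l\,\frac{\sin^2\pi s}{\pi^2(n+s)^2}+O(M).
\end{equation}
The massless limit is smaller than the value $g^2l$ quoted in \cite{T}. The matrix $\beta$ in $\bar\psi\chi$ pairs right-movers with left-movers, so the integrand oscillates as $e^{\pm2i\omega r}$. The value $g^2l$ is obtained if $\bar\psi\chi$ is replaced by $\psi^\dagger\chi$.

\section{Quantization in the Rindler Wedge}\label{sec:rindler}

The metric is $ds^2=(a\rho)^2d\tau^2-d\rho^2$, and the walls are at $\rho=1/a$ and $\rho=1/a+l$. All rates refer to $\tau$, the proper time of the left wall. Define
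\begin{equation}
\xi=\ln(a\rho),\qquad L=\ln(1+al),\qquad \mu=M/a,\qquad \lambda=g/a .
\end{equation}
The cavity is the interval $0\le\xi\le L$. After multiplying both spinors by $\sqrt\rho$, the inner product has measure $d\xi$, and the coupled Dirac equations read $i\partial_\tau\Psi=ah\Psi$ with
\begin{equation}\label{eq:h}
h=h_0+\lambda V,\qquad
h_0=\begin{pmatrix}h_c&0\\0&h_e\end{pmatrix},\qquad
V=e^\xi\,\mathbf 1_{[0,L]}\begin{pmatrix}0&\beta\\ \beta&0\end{pmatrix}.
\end{equation}
Here $h_c=-i\alpha\partial_\xi$ acts on $[0,L]$ with the conditions \eqref{eq:bc}, and $h_e=-i\alpha\partial_\xi+\mu e^\xi\beta$ acts on $\mathbb R$. Since $\|V\|=e^L$, the operator $h$ is self-adjoint.

The lapse $e^\xi=a\rho$ comes from the volume element. It multiplies the mixing term \eqref{eq:Lint} just as it multiplies the mass term. Reference \cite{T} omits it from the mixing term, and in Sec.~\ref{sec:limits} we also give the result of that convention.

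\subsection{Massive external field}

For real $\nu$, the spinor $(w,w^*)$ solves $h_e\Phi=\nu\Phi$ when
\begin{equation}\label{eq:w-ode}
\partial_\xi w=i\nu w-izw^*,\qquad z=M\rho=\mu e^\xi .
\end{equation}
The recurrence $zK_p'=pK_p-zK_{p+1}$ and the symmetry $K_{-p}=K_p$ show that the solution decaying at large $z$ is\footnote{The relative sign of the two components is opposite to that in Eq.~(3.3a) of \cite{T}. In the overlap the difference amounts to $\theta\to\theta+\pi$.}
\begin{equation}\label{eq:w}
w_\nu(z)=e^{i\pi/4}\sqrt{\frac{2z\cosh\pi\nu}{\pi}}\;K_{1/2-i\nu}(z).
\end{equation}
As $z\to0$ it approaches $e^{i\delta_\nu}(z/2)^{i\nu}$, where $\delta_\nu=\pi/4+\arg\Gamma(1/2-i\nu)$. Equation \eqref{eq:w-ode} gives $|\partial_z(z^{-i\nu}w)|=|w|$, so Gronwall's inequality yields
\begin{equation}\label{eq:gronwall}
\big|w_\nu(z)-e^{i\delta_\nu}(z/2)^{i\nu}\big|\le e^z-1 .
\end{equation}

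The functions $\Phi_\nu=(w_\nu,w_\nu^*)/\sqrt{2\pi}$, $\nu\in\mathbb R$, are the usual complete set of Rindler modes, normalized to $\delta(\nu-\nu')$. The Minkowski vacuum restricted to the wedge is the quasi-free state with one-particle density $f(h_e)$, where $f(\nu)=(1+e^{2\pi\nu})^{-1}$ \cite{Soffel,Takagi}. As in \cite{Reply}, we never need the opposite wedge.

\subsection{Massless cavity field}

The normalized eigenfunctions of $h_c$ are \cite{Friis}
\begin{equation}
X_n=\frac{(v,v^*)}{\sqrt{2L}},\qquad v=e^{i(\nu_n\xi-\theta/2)},\qquad \nu_n=\frac{(n+s)\pi}{L},
\end{equation}
with frequencies $\Omega_n=a\nu_n$. In the initial state the modes with negative index are filled, the mode $n$ is occupied, and the remaining modes are empty.

\section{Uniformly Accelerated Cavity: Exact Decay Rate}\label{sec:rate}

In this section and the next we write $\nu=\nu_n$. The golden rule gives the emission rate
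\begin{equation}\label{eq:golden}
\Gacc=F_T\,\Gamma_n,\qquad F_T=1-f(\nu)=\frac1{1+e^{-2\pi\nu}},\qquad
\Gamma_n=2\pi a\lambda^2|\langle\Phi_\nu,VX_n\rangle|^2 .
\end{equation}
The factor $F_T$ expresses Pauli blocking of the final state. The absorption rate is $f(\nu)\Gamma_n$, so $\Gamma_n$ is the total relaxation rate. Section~\ref{sec:finite} justifies these expressions from the exact dynamics. Inserting the modes gives
\begin{equation}\label{eq:J}
\Gamma_n=\frac{2g^2}{aL}J^2,\qquad J=\int_0^Le^\xi\re(w_\nu v)\,d\xi .
\end{equation}

The integral $J$ can be done exactly. From \eqref{eq:w-ode} and $\partial_\xi v=i\nu v$ we have $\partial_\xi(v^*w)=-iz(vw)^*$, and therefore
\begin{equation}\label{eq:current}
\partial_\xi\im(v^*w)=-\mu e^\xi\re(wv).
\end{equation}
Thus $J=B_n/\mu$, where $B_n=-[\im(v^*w)]_0^L$ involves only the two walls. We obtain
\begin{equation}\label{eq:rate}
\boxed{\begin{aligned}
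\Gacc&=\frac{2g^2a}{M^2\ln(1+al)}\,F_T\,B_n^2,\\
B_n&=\im\Big\{e^{i\theta/2}\Big[w_\nu\Big(\frac Ma\Big)-e^{-i\pi(n+s)}\,w_\nu\Big(\frac Ma+Ml\Big)\Big]\Big\}.
\end{aligned}}
\end{equation}
No restriction on $a$, $l$, $M$, $n$, $s$ or $\theta$ has been made. For the MIT bag the formula becomes
\[
\Gacc=\frac{2g^2e^{\pi\nu}}{\pi ML}\Big[\re K_{1/2-i\nu}(\mu)-(-1)^n\sqrt{1+al}\,\im K_{1/2-i\nu}(\mu+Ml)\Big]^2 .
\]

An inertial cavity emits into two channels, left and right. An accelerated cavity has a single channel, because a massive particle sent to the right is turned back by the growing term $\mu e^\xi$. The rate is therefore the square of one real amplitude, and it vanishes whenever that amplitude changes sign.

\section{Analysis of the Decay Rate Limits}\label{sec:limits}

\subsection{Light external field ($M/a\ll1$ and $Ml\ll1$)}

Inserting \eqref{eq:gronwall} into \eqref{eq:J} and using $2\nu L=2\pi(n+s)$, we find
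\begin{equation}
\big|J-|A|\cos\Theta\big|\le al\,\big(e^{\mu+Ml}-1\big),
\end{equation}
where
\begin{equation}
A=\int_0^Le^{(1+2i\nu)\xi}d\xi=\frac{(1+al)e^{2\pi is}-1}{1+2i\nu},\qquad
\Theta=\nu\ln\frac M{2a}+\delta_\nu-\frac\theta2+\arg A .
\end{equation}
Since $|A|^2=[(al)^2+4(1+al)\sin^2\pi s]/(1+4\nu^2)$, division by \eqref{eq:Gin} gives, for a cavity of any size,
\begin{equation}\label{eq:light}
\boxed{\begin{aligned}
\frac{\Gacc}{\Gin}&=2\cos^2\Theta\;F_g\,F_T+O(M),\\
F_g&=\frac{\ln(1+al)}{al}\,\frac{4\nu^2}{1+4\nu^2}\left[1+al+\frac{(al)^2}{4\sin^2\pi s}\right].
\end{aligned}}
\end{equation}

The oscillation is slow enough to be resolved. Successive zeros occur at masses whose ratio tends to $e^{\pi/\nu}=(1+al)^{1/(n+s)}$. For the MIT bag with $n=1$ and $al=1$ this ratio is $2^{2/3}$. At the reference value $al=0.56$ of \cite{T}, the same mode has $F_g\approx1.30$, so $\Gacc/\Gin$ takes all values between $0$ and about $2.6$ as $M$ varies. The mean enhancement is almost entirely a redshift: measured by a clock at the center of the cavity it is $F_g/(1+al/2)\approx1.01$.

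The difference from \cite{T} has a simple source. There the integrand of the overlap is replaced by its value at the left wall. However, the phase of $w_\nu v$ advances by $2\pi(n+s)$ across the cavity, no matter how short the cavity is.

Table~\ref{tab:couplings} shows how the result depends on the coupling. If the lapse is omitted, $A$ becomes $(e^{2\pi is}-1)/2i\nu$, and the geometric factor is the reciprocal of the one in \cite{T}. The factor $al/\ln(1+al)$ does arise for the non-scalar coupling $\psi^\dagger\chi$. In that case $w_\nu v$ is replaced by $w_\nu^*v$, which is constant at leading order, so $|A|=al$.

\begin{table}[h]
\centering
\caption{Light-field limit for three couplings.}\label{tab:couplings}
\begin{tabular}{lll}
\toprule
Coupling & $\Gin$ as $M\to0$ & $F_g$\\
\midrule
$\bar\psi\chi$, covariant & $g^2l\sin^2(\pi s)/[\pi(n+s)]^2$ & Eq.~\eqref{eq:light}\\
$\bar\psi\chi$, lapse omitted & $g^2l\sin^2(\pi s)/[\pi(n+s)]^2$ & $\ln(1+al)/al$\\
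$\psi^\dagger\chi$, with lapse & $g^2l$ & $al/\ln(1+al)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Heavy external field ($M/a\gg1$)}

The behavior depends on whether the mode frequency lies below, above or at $M$. The estimates for $w_\nu$ used here are derived in Appendix~\ref{app:A}. In the limits $a\to0$ we hold $l$ and $n$ fixed, so that $\Omega_n\to\omega=\omega_n$, $L/a\to l$ and $F_T\to1$.

\subsubsection*{Case A: Below threshold ($\Omega_n<M$)}

Define
\begin{equation}\label{eq:E}
\kappa=\sqrt{M^2-\Omega_n^2},\qquad \zeta=\arccos\frac{\Omega_n}M,\qquad E=\frac{\kappa-\Omega_n\zeta}{a}>0 .
\end{equation}
Applying \eqref{eq:wbound} at both walls with this value of $\zeta$ gives a bound valid for all $a$ and $l$:
\begin{equation}\label{eq:bound}
\Gacc\le\frac{g^2a}{M\kappa L}\,(1+e^{-\kappa l})^2\,e^{-2E}.
\end{equation}
As $a\to0$ with $\omega<M$, Eq.~\eqref{eq:wbelow} gives
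\begin{equation}\label{eq:below}
\Gacc=\frac{g^2e^{-2E}}{M\kappa l}\left\{\Big[\sin\frac{\theta+\zeta}2-e^{-\kappa l}\sin\Big(\frac{\theta+\zeta}2-\omega l\Big)\Big]^2+o(1)\right\}.
\end{equation}
For the MIT bag the square bracket is at least $\sin(\pi/4+\zeta/2)-\cos(\pi/4+\zeta/2)>0$. The exponent in \eqref{eq:bound} is therefore sharp.

For $\Omega_n\ll M$ we have $2E=2\mu-\pi\nu+\nu^2/\mu+\dots$. This confirms the suppression found in \cite{T} for electrons in macroscopic cavities.

\subsubsection*{Case B: Above threshold ($\omega>M$)}

As $a\to0$, Eq.~\eqref{eq:wabove} shows that inside the cavity
\begin{gather}
w_\nu=\frac1{\sqrt{2k}}\Big[\sqrt{\omega+k}\,e^{i(kr-\sigma)}+\sqrt{\omega-k}\,e^{-i(kr-\sigma)}\Big]+o(1),\\
\sigma=\nu\operatorname{arccosh}\frac\nu\mu-\sqrt{\nu^2-\mu^2}-\frac\pi4 .
\end{gather}
Comparison with \eqref{eq:b} gives $B_n=\im(e^{i\sigma}b)/\sqrt{2k}+o(1)$. Hence
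\begin{equation}\label{eq:above}
\Gacc=2\Gin\sin^2(\sigma+\arg b)+o(1).
\end{equation}
Although $M/a\to\infty$, there is no exponential suppression. A cavity with $Ml<(n+s)\pi$ supplies the rest energy itself and needs nothing from the bath. Omitting the lapse changes $J/a$ only by $O(a)$ here, so the conclusion holds in either convention.

The phase $\sigma$ grows like $1/a$. Averaging over it returns $\Gin$, as found for scalars in \cite{LLD}. Equation \eqref{eq:above} takes $g\to0$ before $a\to0$, and it describes times longer than the return time of the emitted particle, which is of order $1/a$.

\subsubsection*{Case C: At threshold}

Let $a\to0$ with $Y=(2/\mu)^{1/3}(\mu-\nu)$ bounded. This includes $M=\omega$, for which $Y\to0$. Equation \eqref{eq:wairy} gives
\begin{equation}\label{eq:airy}
\Gacc=\frac{2^{5/3}\pi g^2}{M^2l}\Big(\frac Ma\Big)^{1/3}\left\{\Ai^2(Y)\Big[\sin\frac\theta2-\sin\Big(\frac\theta2-\omega l\Big)\Big]^2+o(1)\right\}.
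\end{equation}
For the MIT bag the squared bracket equals $2$ for even $n$ and $0$ for odd $n$. For even modes at $M=\omega$, the rate thus grows like $a^{-1/3}$.

\subsection{Summary}

Table~\ref{tab:summary} collects the four regimes.

\begin{table}[h]
\centering
\caption{Limits of the exact rate \eqref{eq:rate}.}\label{tab:summary}
\begin{tabular}{lll}
\toprule
Regime & Behavior of $\Gacc$ & Equation\\
\midrule
$M\to0$ & $2\cos^2\Theta\,F_gF_T\,\Gin$ & \eqref{eq:light}\\
$a\to0$, $\omega_n<M$ & $\propto e^{-2E}$ & \eqref{eq:below}\\
$a\to0$, $\omega_n>M$ & $2\sin^2(\sigma+\arg b)\,\Gin$ & \eqref{eq:above}\\
$a\to0$, $\omega_n\approx M$ & $\propto(M/a)^{1/3}\Ai^2(Y)$ & \eqref{eq:airy}\\
\bottomrule
\end{tabular}
\end{table}

\section{Decay and Stability at Finite Coupling}\label{sec:finite}

A zero of a first-order rate is often filled in at the next order. To decide whether that happens here, we use the fact that the field equations are linear, so that the full quantum dynamics is determined by $h$.

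\subsection{Exact resonance condition}

For complex $\nu$, two solutions of $h_e\Phi=\nu\Phi$ are
\begin{equation}\label{eq:KI}
\Phi^K=\sqrt z\,\big(K_{1/2-i\nu},\,-iK_{1/2+i\nu}\big),\qquad
\Phi^I=\sqrt z\,\big(-iI_{1/2-i\nu},\,I_{-1/2-i\nu}\big).
\end{equation}
Both are entire in $\nu$. The first decays as $\xi\to\infty$. The second travels toward the horizon and decays there when $\im\nu>0$. With $p\wedge q=p_+q_--p_-q_+$, the Bessel Wronskian gives $\Phi^K\wedge\Phi^I=1$.

Let $\mathsf F(z)$ be the matrix with columns $\Phi^K$ and $\Phi^I$. A free field of dimensionless mass $m>0$ is carried across the cavity by $T(m)=\mathsf F(me^L)\mathsf F(m)^{-1}$, and $T(-m)=\alpha T(m)\alpha$.

Inside the cavity, a constant rotation of the two fields through an angle $\vartheta$, with $\tan2\vartheta=2g/M$, diagonalizes \eqref{eq:h}. The resulting free fields have masses $\mu_\pm=\frac12(\mu\pm\sqrt{\mu^2+4\lambda^2})$. With $T_\pm=T(\mu_\pm)$, the blocks of the full transfer matrix are
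\begin{gather*}
T_{cc}=\cos^2\vartheta\,T_-+\sin^2\vartheta\,T_+,\qquad
T_{ee}=\sin^2\vartheta\,T_-+\cos^2\vartheta\,T_+,\\
T_{ce}=T_{ec}=\sin\vartheta\cos\vartheta\,(T_+-T_-).
\end{gather*}

A resonance is a solution whose cavity and external parts are proportional to $e_L=(1,e^{i\theta})$ and $\Phi_L=\Phi^I(\mu)$ at the left wall, and to $e_R=(1,e^{i(\theta-2\pi s)})$ and $\Phi_R=\Phi^K(\mu e^L)$ at the right wall. For any $g$, the resonances are therefore the zeros of the entire function
\begin{equation}\label{eq:D}
\mathcal D(\nu)=(e_R\wedge T_{cc}e_L)(\Phi_R\wedge T_{ee}\Phi_L)-(e_R\wedge T_{ce}\Phi_L)(\Phi_R\wedge T_{ce}e_L).
\end{equation}
At $g=0$ this is $-2ie^{i(\theta-\pi s)}\sin(\nu L-\pi s)$. For small $g$ it has exactly one zero $\nu_*$ near $\nu_n$.

\subsection{Decay law for all times}

Let $N_n(\tau)$ be the exact mean occupation of the mode $n$ when the coupling is switched on at $\tau=0$. In Appendix~\ref{app:B} we prove that, for sufficiently small $|\lambda|$,
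\begin{equation}\label{eq:law}
\sup_{\tau\ge0}\Big|N_n(\tau)-f(\nu_n)-F_T\,e^{-\Gamma_*\tau}\Big|\le C|\lambda|,\qquad
\Gamma_*=-2a\im\nu_*=\Gamma_n+O(g^4).
\end{equation}
The constants are locally uniform in $a$, $l$, $M$, $s$ and $\theta$, including at the zeros of $B_n$. When $\Gamma_*>0$, the occupation relaxes to within $O(g)$ of the Fermi--Dirac value at the Unruh temperature. The initial slope of the exponential, $F_T\Gamma_*$, is the rate \eqref{eq:rate} to leading order.

\subsection{Exactly stable states}\label{sec:dark}

The continuous spectrum of $h$ covers the real line. Nevertheless $h$ can have normalizable eigenfunctions. Call a parameter value \emph{dark} for the mode $n$ if $h$ has an eigenvalue within $\pi/2L$ of $\nu_n$. Appendix~\ref{app:C} proves the following statements.

\begin{enumerate}
\item[(i)] Fix any $g\ne0$ and any $a$, $l$, $s$, $\theta$. Every sufficiently high mode has an infinite sequence of dark masses $M_j\to0$.
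\item[(ii)] Fix any $g\ne0$ and any $M$, $l$, $s$, $\theta$. Every sufficiently high mode has an infinite sequence of dark accelerations $a_j\to0$.
\item[(iii)] If $|g|$ is small enough, (i) holds for any prescribed $n\ge0$, and (ii) holds for any prescribed $n$ with $\omega_n>M$.
\item[(iv)] If $B_n$ changes sign at $M=M_0$, then for all small $g$ there is a dark mass $M(g)$, with $M(g)\to M_0$ as $g\to0$. At this mass $\Gamma_*=0$ exactly, and $N_n(\tau)=1+O(g)$ uniformly for $\tau\ge0$.
\end{enumerate}

In each of these eigenfunctions the external field vanishes identically between the horizon and the left wall. The wave emitted toward the horizon is canceled by the wave that returns from the right.

The number operator of the eigenfunction is conserved, and the eigenfunction has a nonzero cavity component. The system therefore retains information about the initial cavity state forever and does not return to thermal equilibrium. This is consistent with the thermalization theorem for accelerated detectors in \cite{DBM}, which assumes a nonvanishing golden-rule rate. By \eqref{eq:Gin} and (iv), a mode that decays at rest can be stabilized by acceleration.

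\section{Extension to $3+1$ Dimensions}\label{sec:3d}

We return to first order. At fixed transverse momentum of magnitude $q$, the Dirac Hamiltonian contains three anticommuting matrices. Their product commutes with each of them and splits the spinor into two blocks, labeled by $\varsigma=\pm1$, in which
\[
h_e=-i\sigma_3\partial_\xi+a^{-1}e^\xi(M\sigma_1+\varsigma q\sigma_2).
\]
Write $M+iq=M_qe^{i\varphi}$. The external modes are $(u,u^*)/\sqrt{2\pi}$, with
\begin{equation}\label{eq:u}
u=e^{-i\varsigma\varphi/2}\,w_\nu(M_q\rho),\qquad
\partial_\xi u=i\nu u-(i\mu+\varsigma q/a)\,e^\xi u^* .
\end{equation}
Their occupation in the Minkowski vacuum is $f(\nu)$, independently of $q$ and $\varsigma$. The factorization $\Gacc=F_T\Gamma_n$ thus holds for every cavity geometry.

\subsection{Parallel MIT walls}

The boundary conditions preserve $q$ and $\varsigma$. A cavity mode is proportional to $(v,v^*)$, where $v$ solves the differential equation in \eqref{eq:u} with $\mu=0$. The conditions $\arg v(0)=-\pi/4$ and $\arg v(L)=\pi/4$, modulo $\pi$, fix $\nu$. The terms in $q$ contribute only a real quantity to $\partial_\xi(v^*u)$, so \eqref{eq:current} holds unchanged. Therefore
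\begin{equation}
\Gacc=\frac{2g^2aF_T}{M^2\int_0^L|v|^2d\xi}\,\Big(\big[\im(v^*u)\big]_0^L\Big)^2 .
\end{equation}
At $q=0$ this reduces to \eqref{eq:rate}.

\subsection{Cavities of arbitrary shape}

Consider any bounded cavity at rest in the region $\rho\ge1/a$, with any self-adjoint boundary conditions. Let $X$ be a normalized mode of frequency $0<\Omega_n<M$, and let $\hat X_\varsigma$ be the blocks of its transverse Fourier transform. The golden rule reads
\[
\Gacc=2\pi a\lambda^2F_T\sum_\varsigma\int d^2q\,\left|\int_0^\infty d\xi\,e^\xi\,\frac{(u^*,u)}{\sqrt{2\pi}}\,\sigma_1\hat X_\varsigma\right|^2 .
\]
The Cauchy--Schwarz inequality in $\xi$ and Plancherel's theorem give
\[
\Gacc\le\frac{2g^2}{a}\sup_q\int_0^\infty e^{2\xi}\,F_T|w_\nu(M_q\rho)|^2d\xi .
\]
The bound \eqref{eq:wbound} decreases with $z$, and $M_q\ge M$. Integrating it with $\kappa$, $\zeta$ and $E$ as in \eqref{eq:E}, we obtain
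\begin{equation}
\Gacc\le\frac{g^2M}{2\kappa^2}\Big(1+\frac a{2\kappa}\Big)e^{-2E}.
\end{equation}
This proves the suppression conjectured in \cite{T} for every mode below threshold, with a constant that is independent of the shape. The exponent is the one attained by parallel walls at $q=0$.

\section{Conclusion}\label{sec:conclusion}

The decay rate of the accelerated fermionic cavity is determined by the values of one Bessel function at the two walls. For light fields its dominant feature is an interference pattern that carries the rate from zero to twice its mean. For heavy fields the comparison that matters is between the mass and the cavity frequency. The zeros of the pattern correspond to exact stationary states, which exist at every coupling strength.

A simulation of this model could use the positions of the zeros as its signature. Unlike a mean enhancement, they do not depend on which clock is used to measure the rate. They are a kinematic effect, however, and do not test the Unruh temperature. That temperature appears in the late-time occupation in \eqref{eq:law}.

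Our results have limitations. They rely on a bilinear interaction, perfect walls and eternal uniform acceleration. The constants in \eqref{eq:law} are not uniform as $a\to0$ or $M\to0$. In $3+1$ dimensions we have worked only at first order. A bounded cavity there emits into a continuum of transverse momenta, and we make no claim that it has exactly stable states.

\appendix

\section{Estimates for the External Modes}\label{app:A}

Let $\nu>0$. Start from the representation \cite[\S10.32]{DLMF}
\[
K_{1/2-i\nu}(z)=\frac12\int_{\mathbb R}e^{-z\cosh t+(1/2-i\nu)t}dt
\]
and put $t=p-i\pi/2$. By Cauchy's theorem, for any $\zeta\in(0,\pi/2]$,
\begin{equation}\label{eq:contour}
w_\nu(z)=\sqrt{\frac z{4\pi F_T}}\int_{\mathbb R+i\zeta}e^{i(z\sinh p-\nu p)+p/2}\,dp .
\end{equation}

\subsection*{Uniform bound}

At $p=x+i\zeta$ the integrand has modulus $e^{\nu\zeta-z\sin\zeta\cosh x+x/2}$. Since $\int e^{-c\cosh x+x/2}dx=\sqrt{2\pi/c}\,e^{-c}$,
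\begin{equation}\label{eq:wbound}
F_T\,|w_\nu(z)|^2\le\frac{e^{2\nu\zeta-2z\sin\zeta}}{2\sin\zeta}.
\end{equation}

\subsection*{Below threshold}

Let $z\to\infty$ with $\nu/z$ in a compact subset of $(0,1)$, and choose $\cos\zeta=\nu/z$. The phase of the integrand is then $\zeta/2+\nu(\sinh x-x)$. Rescaling $x$ by $z^{-1/2}$ and using dominated convergence gives
\begin{equation}\label{eq:wbelow}
w_\nu(z)=\frac{e^{i\zeta/2}}{\sqrt{2\sin\zeta}}\,e^{-(z\sin\zeta-\nu\zeta)}\,(1+o(1)).
\end{equation}
At fixed $\nu$ the $z$-derivative of $z\sin\zeta-\nu\zeta$ is $\sin\zeta$. This exponent therefore equals $E$ at the left wall and $E+\kappa l+o(1)$ at the right wall, which gives \eqref{eq:below}.

\subsection*{Above threshold}

Let $\nu/z=\cosh p_0$ lie in a compact subset of $(1,\infty)$, and fix $R$ with $\cosh R\ge\pi\nu/z$. Deform the contour into the real segment $[-R,R]$, two vertical segments up to $\pm R+i\pi/2$, and two horizontal half-lines.

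On the vertical segments the integrand is at most $e^{R/2-\nu\im p}$, because $\sin y\ge2y/\pi$ on $[0,\pi/2]$. They contribute $O(1/\nu)$. The half-lines contribute an exponentially small amount. On the real segment, stationary phase at $p=\pm p_0$ gives
\begin{equation}\label{eq:wabove}
w_\nu(z)=\frac{e^{p_0/2-i\sigma(z)}+e^{-p_0/2+i\sigma(z)}}{\sqrt{2\sinh p_0}}+o(1),\qquad
\sigma(z)=\nu p_0-z\sinh p_0-\frac\pi4 .
\end{equation}
In Case B we have $e^{\pm p_0}\to(\omega\pm k)/M$. Also $\partial_z\sigma=-\sinh p_0$, so $\sigma(\mu+Mr)=\sigma(\mu)-kr+o(1)$.

\subsection*{At threshold}

Let $Y=(2/z)^{1/3}(z-\nu)$ be bounded. Use the same contour, and put $p=(2/z)^{1/3}x$ on the real segment. On $|x|\le x_0$ the integrand approaches $e^{i(x^3/3+Yx)}$ uniformly. For $|x|>x_0$, with $x_0$ large, the derivative of the phase is monotone on each side and at least $x^2/2$. One integration by parts bounds that part of the integral by $O(x_0^{-2})$. Letting $z\to\infty$ and then $x_0\to\infty$,
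\begin{equation}\label{eq:wairy}
w_\nu(z)=\sqrt\pi\,2^{1/3}z^{1/6}\big(\Ai(Y)+o(1)\big).
\end{equation}
The values of $Y$ at the two walls differ by $o(1)$, which gives \eqref{eq:airy}.

\section{Proof of the Decay Law}\label{app:B}

Write $t=a\tau$ and $d=\pi/2L$. Let $P$ be the projection onto $X_n$, and let $Q=1-P$.

\subsection*{The resonance pole}

For $\im\nu>0$ the kernel of $(h_e-\nu)^{-1}$ is
\[
i\Phi^K(\xi)\Phi^I(\xi')^{\mathsf T}\beta\quad(\xi>\xi'),\qquad
i\Phi^I(\xi)\Phi^K(\xi')^{\mathsf T}\beta\quad(\xi<\xi').
\]
Indeed, it has the required decay, and its jump is $i\alpha$ because $\Phi^K\wedge\Phi^I=1$. Its restriction to the cavity is entire in $\nu$. Hence the restriction $\mathcal K(\nu)$ of $Q(h_0-\nu)^{-1}Q$ to the cavity continues analytically to a neighborhood of the disk $|\nu-\nu_n|\le d$, and it is bounded there.

Since $V$ is supported in the cavity and $PVP=0$, the Schur complement formula gives
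\begin{gather*}
G(\nu)=\langle X_n,(h-\nu)^{-1}X_n\rangle=\frac1{\nu_n-\nu-\lambda^2\Sigma(\nu)},\\
\Sigma=\langle VX_n,\mathcal K(1+\lambda QVQ\,\mathcal K)^{-1}VX_n\rangle .
\end{gather*}
For small $\lambda$ the Neumann series converges on the disk. Its odd terms vanish, because $V$ exchanges the two fields and $\mathcal K$ does not. Thus $\Sigma=\Sigma_0+O(\lambda^2)$, where $\im\Sigma_0(\nu)=\pi|\langle\Phi_\nu,VX_n\rangle|^2$ for real $\nu$.

By Rouch\'e's theorem, $G$ has exactly one pole in the disk, at
\[
\nu_*=\nu_n-\lambda^2\Sigma_0(\nu_n)+O(\lambda^4).
\]
This gives $\Gamma_*=\Gamma_n+O(g^4)$. Self-adjointness of $h$ implies $\im\nu_*\le0$.

Solving $(h-\nu)\Psi=X_n$ by variation of constants leads to a $2\times2$ linear system with entire coefficients and determinant $\mathcal D$. Hence $\mathcal DG$ is entire, and $\nu_*$ is the zero of \eqref{eq:D} near $\nu_n$.

\subsection*{The survival amplitude}

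Write $G=Z/(\nu_*-\nu)+G_1$, with $G_1$ analytic in the disk and $Z=[1+\lambda^2\Sigma'(\nu_*)]^{-1}=1+O(\lambda^2)$. On the boundary circle, both $G$ and the pole term equal $(\nu_n-\nu)^{-1}+O(\lambda^2)$. The maximum principle then gives $G_1=O(\lambda^2)$ throughout the disk.

The amplitude $\mathcal A(t)=\langle X_n,e^{-iht}X_n\rangle$ is the Fourier transform of the spectral measure of $X_n$. The second moment of this measure about $\nu_n$ is $\lambda^2\|VX_n\|^2$. Putting $x=\nu-\re\nu_*$, we see that the region $|x|>d/2$ has weight $O(\lambda^2)$.

Suppose first that $\gamma=-\im\nu_*>0$. On $|x|\le d/2$ the measure has density
\[
\frac1\pi\im G=\frac1\pi\,\frac{\gamma\re Z-x\im Z}{x^2+\gamma^2}+O(\lambda^2).
\]
The term in $\re Z$ contributes $e^{-i\nu_*t}+O(\lambda^2)$, since $\gamma=O(\lambda^2)$. The term in $\im Z$ is $O(\lambda^2)$ times
\[
\int_0^{d/2}\frac{\sin xt}{x}\,\frac{x^2}{x^2+\gamma^2}\,dx .
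\]
The second factor of the integrand is monotone, so the second mean value theorem bounds this integral uniformly in $t$ and $\gamma$.

If $\gamma=0$, the measure on the interval is a point mass $Z$ at $\nu_*$ plus a density of size $O(\lambda^2)$. In both cases
\begin{equation}\label{eq:amp}
\sup_{t\ge0}|\mathcal A(t)-e^{-i\nu_*t}|=O(\lambda^2).
\end{equation}

\subsection*{The occupation number}

Let $P_m$ project onto $X_m$. The initial one-particle density is $\mathsf n=(P+\sum_{m<0}P_m)\oplus f(h_e)$. Because the Heisenberg equations are linear,
\[
N_n=\langle\Psi_t,\mathsf n\Psi_t\rangle,\qquad\Psi_t=e^{iht}X_n .
\]
Decompose $\mathsf n=f(\nu_n)+F_TP+\mathcal R$. The operator $\mathcal R$ commutes with $h_0$, and it acts as follows.
\begin{itemize}
\item It annihilates $X_n$.
\item On any other cavity mode its modulus is at most $1\le(L/\pi)|\nu_m-\nu_n|$.
\item On the external field it equals $f(h_e)-f(\nu_n)$, where $|f'|\le\pi/2$.
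\end{itemize}
With $c=\max(\pi/2,L/\pi)$ we therefore have
\[
\|\mathcal R\Psi_t\|\le c\|(h_0-\nu_n)\Psi_t\|\le c\big(\|(h-\nu_n)X_n\|+|\lambda|\|V\|\big)\le2ce^L|\lambda| .
\]
Thus $|N_n-f(\nu_n)-F_T|\mathcal A|^2|\le2ce^L|\lambda|$ for all $t$. Together with \eqref{eq:amp} this proves \eqref{eq:law}. Every bound used is uniform on compact sets of parameters.

\section{Construction of the Stable States}\label{app:C}

We seek an eigenfunction of frequency $\Omega=a\nu$ with cavity part $(x,x^*)$ and external part $(y,y^*)$. In terms of the proper distance $r$, the eigenvalue equation inside the cavity is
\begin{equation}\label{eq:system}
\partial_rx=\frac{i\Omega}{1+ar}\,x-igy^*,\qquad
\partial_ry=\frac{i\Omega}{1+ar}\,y-iMy^*-igx^* .
\end{equation}
Take the solution with $x(0)=e^{-i\theta/2}$ and $y(0)=0$. It satisfies the left boundary condition, and $y$ extends by zero toward the horizon. It yields a normalizable eigenfunction provided that two real conditions hold:
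\begin{equation}\label{eq:two}
\Delta:=\im\big(e^{i(\theta/2-\pi s)}x(l)\big)=0,\qquad
\im\big(w_\nu(\mu+Ml)^*\,y(l)\big)=0 .
\end{equation}
The first is the right boundary condition. The second allows $y$ to continue as a real multiple of the decaying solution $w_\nu$, which never vanishes.

The solution of \eqref{eq:system} is analytic in $(\Omega,a,M,g)$, including at $M=0$ and at $a=0$. By contrast, the phase of $w_\nu$ diverges in both limits. The proof rests on this difference.

\subsection*{The first condition}

Put $\phi(r)=\ln(1+ar)/a$, with $\phi(r)=r$ at $a=0$. Treating $x$, $x^*$, $y$, $y^*$ as independent unknowns makes $\Delta$ an entire function of $\Omega$ that is real on the real axis.

Remove the free phases $e^{\pm i\Omega\phi(r)}$ from the four unknowns. Every coefficient of the resulting linear system is a constant times $e^{\pm2i\Omega\phi(r)}$. In any horizontal strip of the $\Omega$ plane, the new unknowns and their derivatives are uniformly bounded. One integration by parts in the integral equation then gives
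\[
\Delta=\sin(\Omega\phi(l)-\pi s)+O(1/|\Omega|).
\]
For bounded $\Omega$ and small $g$, iteration gives the same formula with error $O(g^2)$.

Suppose that $n$ is large, or that $g$ is small. By Rouch\'e's theorem, $\Delta$ has exactly one zero within $\pi/4\phi(l)$ of $(n+s)\pi/\phi(l)$. This zero is simple and real.

Apply this at $M=0$ for (i), and at $a=0$ for (ii). Call the parameter that varies $\epsilon$, so that $\epsilon=M$ or $\epsilon=a$. The implicit function theorem gives a real-analytic solution $\Omega(\epsilon)$ of $\Delta=0$ near $\epsilon=0$. Under the hypotheses of (i)--(iii), we have $\Omega(0)>0$ when $\epsilon=M$ and $\Omega(0)>M$ when $\epsilon=a$.

\subsection*{The second condition}

Along this curve, $y(l)$ is analytic in $\epsilon$. If it vanishes identically, the second condition in \eqref{eq:two} holds for every small $\epsilon>0$. Otherwise $y(l)=\epsilon^j(c+O(\epsilon))$ with $c\ne0$, so $\arg y(l)$ has a finite limit as $\epsilon\to0^+$.

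Now consider a continuous branch of $\arg w_\nu(\mu+Ml)$.
\begin{itemize}
\item For $\epsilon=M$, Eq.~\eqref{eq:gronwall} shows that it equals $\nu\ln\mu+O(1)$, which tends to $-\infty$.
\item For $\epsilon=a$, Eq.~\eqref{eq:wabove} shows that $\re(e^{i\sigma}w_\nu)>0$ for small $a$. The argument is therefore $-\sigma+O(1)$. It tends to $-\infty$ because $\sigma=z(p_0\cosh p_0-\sinh p_0)-\pi/4$, with $z\to\infty$ and $p_0$ tending to a positive limit.
\end{itemize}
By the intermediate value theorem, $\arg w_\nu-\arg y(l)$ is a multiple of $\pi$ along an infinite sequence $\epsilon_j\to0$. This proves (i), (ii) and (iii).

\subsection*{Persistence of the first-order zeros}

For $M$ near $M_0$ and small $g$, the condition $\Delta=0$ has a continuous solution $\Omega=\Omega_n+O(g^2)$, on which $x=v+O(g^2)$. Equations \eqref{eq:w-ode} and \eqref{eq:system} give $\partial_r\im(w^*y)=-g\re(wx)$. Hence
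\[
\im(w^*y)\big|_{r=l}=-g\int_0^l\re(wx)\,dr=-g\Big[\frac{B_n}M+O(g^2)\Big].
\]
If $B_n$ changes sign at $M_0$, then for small $g$ the bracket changes sign in any prescribed neighborhood of $M_0$. It therefore has a zero $M(g)\to M_0$.

The corresponding eigenfunction has a nonzero overlap with $X_n$, so its eigenvalue is a real pole of $G$ near $\nu_n$. Since $\nu_*$ is the only pole there, $\Gamma_*=0$. Equation \eqref{eq:law} then gives $N_n(\tau)=1+O(g)$ for all $\tau\ge0$, which proves (iv).

\begin{thebibliography}{99}
\bibitem{Unruh} W.~G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).
\bibitem{CHM} L.~C.~B. Crispino, A.~Higuchi and G.~E.~A. Matsas, Rev. Mod. Phys. \textbf{80}, 787 (2008).
\bibitem{LLD} K.~Lorek, J.~Louko and A.~Dragan, ``Ideal clocks -- a convenient fiction,'' Class. Quantum Grav. \textbf{32}, 175003 (2015), arXiv:1503.01025.
\bibitem{Comment} V.~Toussaint, Comment on Ref.~\cite{LLD}, Class. Quantum Grav. \textbf{43}, 068001 (2026), arXiv:2607.00059.
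\bibitem{Reply} K.~Lorek, J.~Louko and A.~Dragan, Reply to Ref.~\cite{Comment}, arXiv:2604.06292.
\bibitem{Kialka} F.~Kia{\l}ka, A.~R.~H. Smith, M.~Ahmadi and A.~Dragan, ``Massive Unruh particles cannot be directly observed,'' arXiv:1711.05179.
\bibitem{T} V.~Toussaint, ``Enhancement and suppression of decay rates in an accelerated fermionic cavity coupled to a massive field,'' arXiv:2510.11460.
\bibitem{Bardeen} J.~Bardeen, Phys. Rev. Lett. \textbf{6}, 57 (1961).
\bibitem{Hunziker} W.~Hunziker, Commun. Math. Phys. \textbf{132}, 177 (1990).
\bibitem{DZ} U.~Dorner and P.~Zoller, Phys. Rev. A \textbf{66}, 023816 (2002).
\bibitem{TCK} T.~Tufarelli, F.~Ciccarello and M.~S. Kim, Phys. Rev. A \textbf{87}, 013820 (2013).
\bibitem{Friis} N.~Friis, A.~R. Lee, D.~E. Bruschi and J.~Louko, Phys. Rev. D \textbf{85}, 025012 (2012).
\bibitem{MIT} A.~Chodos, R.~L. Jaffe, K.~Johnson, C.~B. Thorn and V.~F. Weisskopf, Phys. Rev. D \textbf{9}, 3471 (1974).
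\bibitem{Soffel} M.~Soffel, B.~M\"uller and W.~Greiner, Phys. Rev. D \textbf{22}, 1935 (1980).
\bibitem{Takagi} S.~Takagi, Prog. Theor. Phys. Suppl. \textbf{88}, 1 (1986).
\bibitem{DBM} S.~De~Bi\`evre and M.~Merkli, Class. Quantum Grav. \textbf{23}, 6525 (2006).
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapter 10.
\end{thebibliography}

\end{document}
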